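\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hd}{\hat d}

\title{A forwards-in-time proof that hybrid zones\\ move by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etheridge, Freeman and Penington showed that, in a spatial $\Lambda$-Fleming-Viot
model with selection against heterozygotes, the boundary between two genetic
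types follows mean curvature flow on large scales. We give a short proof of their
theorem, with the same hypotheses and the same quantitative bounds. No dual
process is used: the allele frequencies are compared, in mean square, with one
explicit function that describes both the formation of the boundary and its
subsequent motion.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of Theorem~\ref{thm:main} below, which is the main
result of \citet[Theorem~1.8]{EFP}. The theorem concerns hybrid zones, the narrow
regions in which two genetically different populations meet and interbreed (see
\citealp{BH}). In the simplest model there is one gene with two alleles, $a$ and
$A$, and individuals of type $aA$ are less fit than those of type $aa$ or $AA$.
If the population is infinitely dense then, on large scales, the frequency of $a$
solves the Allen-Cahn equation
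\begin{equation}\label{eq:AC}
\partial_t v=\Delta v+\eps^{-2}f(v),\qquad f(v)=v(1-v)(2v-1),
\end{equation}
and for small $\eps$ the hybrid zone moves by mean curvature. The theorem says
that this motion persists when reproduction is random, provided that the
population is dense enough.

The proof of \cite{EFP} runs backwards in time. It expresses the mean allele
frequency through majority voting on a system of branching and coalescing
lineages. Coalescence is removed by a coupling, and lineages are replaced by
Brownian motions using the Skorohod embedding. Voting on branching Brownian motion
is then analysed in one dimension, and this analysis is transferred to higher
dimensions by separate arguments for the generation and the propagation of the
interface. The method has been adapted to other models by \cite{HD}, \cite{EGL}
and \cite{BEL}. \cite{HL} combine the dual with the framework of \cite{BS}. They
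obtain convergence beyond the singularities of the flow, but without a rate.

Our proof runs forwards in time and has two ingredients. The first is an explicit
subsolution of~\eqref{eq:AC}, valid on the whole time interval, so that
generation and propagation are checked in a single calculation. The second is a
comparison lemma, obtained from Gronwall's inequality, which says that the random
allele frequency stays above a subsolution up to a small error in mean square.
Taylor's formula connects the two. The only substantial input that we quote is
the regularity of the distance to a classical mean curvature flow, which
\cite{EFP} also quote. In particular, we assume no result about solutions
of~\eqref{eq:AC}.

Both ingredients have precedents. Subsolutions made by shifting a travelling wave
and letting its end states vary in time go back to \cite{FM}; see also
\cite{Chen97}. They were combined with the signed distance to a moving surface by
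\cite{Chen92} and \cite{ESS}. The sharp interface estimates of \cite{Chen92} and
\cite{AHM} use one pair of barriers for generation and a second pair for
propagation. A shift that grows exponentially in time, as ours does, appears in
those works and in \cite{EFP}. Barriers have been used to derive mean curvature
flow from lattice particle systems by, among others, \cite{KS} and \cite{FT}.
Forwards-in-time martingale arguments for the spatial $\Lambda$-Fleming-Viot
process were developed by \cite{EVY} and \cite{FP}, in regimes where the limit is
a fixed reaction-diffusion equation. Finally, estimating the square of a positive
part is a standard way to prove comparison theorems for stochastic equations, as
in \cite{DP}. What we add is the particular subsolution~\eqref{eq:psi}, and the
observation that the process can be compared with it directly, point by point.

\subsection{Mean curvature flow and a subsolution}\label{sec:mcf}

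We work in $\R^N$ with $N\geq2$. The initial condition is a Borel function
$p:\R^N\to[0,1]$. As in \cite{EFP}, the set $\Gamma=\{p=\frac12\}$ is assumed to
be a hypersurface that bounds a bounded open set and is topologically a sphere,
and the following conditions are imposed.
\begin{enumerate}[leftmargin=1.3cm]
\item[($\mathscr C1$)] $\Gamma$ is of class $C^\alpha$, where $\alpha>3$.
\item[($\mathscr C2$)] $p<\frac12$ inside $\Gamma$ and $p>\frac12$ outside $\Gamma$.
\item[($\mathscr C3$)] For some $\gamma,r_0>0$ and every $x$,
$|p(x)-\frac12|\geq\gamma\,(\operatorname{dist}(x,\Gamma)\wedge r_0)$.
\end{enumerate}
Let $(\Gamma_t)_{0\leq t<\mathscr T}$ be the classical mean curvature flow with
$\Gamma_0=\Gamma$, so that the inward normal velocity of $\Gamma_t$ is the sum of
its principal curvatures. We write $d(x,t)$ for the signed distance from $x$ to
$\Gamma_t$, negative on the inside. The deterministic part of our argument is the
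following statement.

\begin{prop}\label{prop:sub}
Fix $T\in(0,\mathscr T)$ and an integer $k\geq2$. There is a constant $C$ such
that, for all small enough $\eps>0$, there is a continuous function
$\psi:[0,T]\times\R^N\to[-1,1]$, which is $C^3$ in $x$, has a bounded continuous
time derivative, and satisfies:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|D_x^j\psi|\leq C\eps^{-j}$ for $j=1,2,3$;
\item $\psi(0,\cdot)\leq p$;
\item $\psi(t,x)\geq1-3\eps^k$ whenever $t\geq C\eps^2|\log\eps|$ and
$d(x,t)\geq C\eps|\log\eps|$;
\item $\partial_t\psi\leq\Delta\psi+\eps^{-2}f(\psi)-\eps^{k+1}$ on
$[0,T]\times\R^N$.
\end{enumerate}
The same is true with $(1-p,-d)$ in place of $(p,d)$.
\end{prop}

Together with the parabolic comparison principle, this recovers the estimate on
solutions of~\eqref{eq:AC} that is due to \cite{Chen92} and appears as
Theorem~1.3 in \cite{EFP}. We shall use a stochastic comparison principle
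instead.

\subsection{The model}\label{sec:model}

The spatial $\Lambda$-Fleming-Viot process originates in \cite{E08} and
\cite{BEV}. The form of selection below is that of \cite{EFP}. We code $a$ by $1$
and $A$ by $0$, and $w_t(x)\in[0,1]$ is the frequency of type $1$ at the point
$x$ at time $t$. We write $B_r(x)$ for the closed ball of radius $r$ about $x$,
$V_r$ for its volume, and $V_r(0,\zeta)$ for the volume of
$B_r(0)\cap B_r(\zeta)$.

\begin{defn}[SLFVS]\label{def:slfvs}
Take an impact $u\in(0,1]$, a selection coefficient $\s\in[0,1]$, and a non-zero
finite measure $\mu$ on a bounded interval $(0,\mathcal R]$. Events $(t,x,r)$
form a Poisson point process with intensity $dt\otimes dx\otimes\mu(dr)$. At each
event:
\begin{enumerate}
\item Points $x_1,x_2,x_3$ are sampled independently and uniformly from $B_r(x)$.
They are given independent types $\xi_1,\xi_2,\xi_3$, where $\xi_i=1$ with
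probability $w_{t-}(x_i)$.
\item With probability $1-\s$ the event is neutral, and $\xi=\xi_1$. Otherwise it
is selective, and $\xi$ is the majority type among $\xi_1,\xi_2,\xi_3$.
\item Throughout $B_r(x)$, $w_{t-}$ is replaced by $w_t=(1-u)w_{t-}+u\xi$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:version}
We use the version of the process in which this rule holds at every point of
space (compare \citealp{VW}). To construct it, mark each event in advance with
its status (neutral or selective), the points $x_i$, and independent uniform
variables $U_i\in[0,1]$, and set $\xi_i=\ind\{U_i<w_{t-}(x_i)\}$. Call a sequence
of events at decreasing times a chain if each ball meets the next. Given a
bounded set, the mean number of chains of length $j$ in $[0,t]$ whose first ball
meets the set is at most $(Ct)^j/j!$ for some $C$. Almost surely, then, only
finitely many events can influence the set by time $t$. Applying them in order
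defines $w_t(x)$ as an adapted and jointly measurable process. Since the $x_i$
have densities, changes on Lebesgue null sets do not affect the dynamics, and
this is a version of the measure-valued process of \cite{EFP}.
\end{remark}

\subsection{The motion of the hybrid zone}\label{sec:result}

Fix $u$ and $\mu$ as above, and put $\mu^n(\cdot)=\mu(n^\beta\,\cdot)$. Let $w^n$
be the SLFVS started from $w^n_0=p$, with event intensity, impact and selection
coefficient
\begin{equation}\label{eq:scaling}
n^{1+N\beta}\,dt\otimes dx\otimes\mu^n(dr),\qquad
u_n=\frac{u}{n^{1-2\beta}},\qquad \s_n=\frac1{\eps_n^2\,n^{2\beta}}.
\end{equation}
We shall need the constants
\begin{equation}\label{eq:constants}
\nu=\int V_r\,\mu(dr),\qquad \eta=u\nu,\qquad
\sigma^2=\frac u{2N}\int_0^{\mathcal R}\!\!\int_{\R^N}
|\zeta|^2\,\frac{V_r(0,\zeta)}{V_r}\,d\zeta\,\mu(dr).
\end{equation}

\begin{theorem}[\citealp{EFP}]\label{thm:main}
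Let $p$ be as in Section~\ref{sec:mcf} and let $\beta\in(0,1/4)$. Suppose that
$\eps_n\to0$ and $(\log n)^{1/2}\eps_n\to\infty$. Fix $k\in\N$, and $T^*>0$ with
$\sigma^2T^*<\mathscr T$. Then there are $n_*,a_*,d_*\in(0,\infty)$ such that,
whenever $n\geq n_*$ and $a_*\eps_n^2|\log\eps_n|\leq t\leq T^*$,
\begin{enumerate}
\item $\E[w^n_t(x)]\geq1-\eps_n^k$ if $d(x,\sigma^2t)\geq d_*\eps_n|\log\eps_n|$;
\item $\E[w^n_t(x)]\leq\eps_n^k$ if $d(x,\sigma^2t)\leq-d_*\eps_n|\log\eps_n|$.
\end{enumerate}
\end{theorem}

\begin{remark}
We prove these bounds at every $x$ for the version in Remark~\ref{rem:version}.
They therefore hold at almost every $x$ for any version, which is how \cite{EFP}
state them. The restriction on the time horizon is printed there as
$T^*<\mathscr T$. Since the flow is evaluated at time $\sigma^2t$, it has to be
read as $\sigma^2T^*<\mathscr T$.
\end{remark}

Section~\ref{sec:sub} contains the proof of Proposition~\ref{prop:sub}. In
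Section~\ref{sec:stoch} we prove the comparison lemma and deduce
Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:sub}}\label{sec:sub}

\subsection{The distance function}

We quote the following standard facts about the classical flow under
($\mathscr C1$). They are taken from \citet[Proposition~2.1 and equations~(2.9),
(2.10)]{Chen92}, as in Section~2.3 of \cite{EFP}; see also \cite{ES}. The function
$d$ is continuous, and there is $c_0>0$ such that, in the tube
$\{(x,t):|d(x,t)|\leq c_0,\ 0\leq t\leq T\}$,
\begin{itemize}
\item $d$ is of class $C^{\alpha,\alpha/2}$, so that $\partial_td$,
$\nabla\partial_td$ and the spatial derivatives of $d$ up to order three are
continuous and bounded;
\item $|\nabla d|=1$, and $\partial_td=\Delta d$ at points where $d=0$.
\end{itemize}
Integrating $\nabla(\partial_td-\Delta d)$ along the segment from $x$ to the
nearest point of $\Gamma_t$, we obtain a constant $C_0$ such that
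\begin{equation}\label{eq:geom}
|\nabla d|=1\quad\text{and}\quad|\partial_td-\Delta d|\leq C_0|d|
\qquad\text{in the tube.}
\end{equation}

Choose a smooth non-decreasing function $\chi$ that is the identity on
$[-c_0/4,c_0/4]$ and is locally constant outside $[-c_0/2,c_0/2]$, and set
$\hd=\chi(d)$. Then $\partial_t\hd$ and the spatial derivatives of $\hd$ up to
order three are continuous and bounded on $\R^N\times[0,T]$, and $\hd=d$ on the
relatively open set where $|\hd|<c_0/4$.

Apart from this regularity and~\eqref{eq:geom}, we shall use only that $p\geq0$
and that $p(x)\geq\frac12+\gamma(d(x,0)\wedge r_0)$ when $d(x,0)>0$. All of these
properties are shared by the pair $(1-p,-d)$, so the last sentence of the
proposition needs no separate proof.

\subsection{Construction of the subsolution}

The standing wave of~\eqref{eq:AC} has profile $\Theta(z)=1/(1+e^{-z})$, which
satisfies
\begin{equation}\label{eq:Theta}
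\Theta'=\Theta(1-\Theta),\qquad\Theta''=(1-2\Theta)\Theta',\qquad
\Theta(z)\leq e^z,\qquad1-\Theta(z)\leq e^{-z}.
\end{equation}
We use it to join a lower level, just below $0$, to an upper level $b(t)$ that
climbs from about $\frac12$ to about $1$. While $b$ is below $1$ the front must
retreat at a speed of order $(1-b)/\eps$. The climb takes a time of order
$\eps^2|\log\eps|$, so the distance lost is only of order $\eps|\log\eps|$.

Put $\delta=\eps^k$ and let $y(t)=\big(1+(\eps^{-1}-1)e^{-t/(2\eps^2)}\big)^{-1}$.
Then
\begin{equation}\label{eq:y}
2\eps^2\dot y=y(1-y),\qquad\eps=y(0)\leq y<1,\qquad
1-y(t)\leq\eps^{-1}e^{-t/(2\eps^2)}.
\end{equation}
Let $K\geq k+3$ be a constant, independent of $\eps$, whose value is fixed in
Section~\ref{sec:ineq}. Define
\[
b(t)=\tfrac12+(\tfrac12-\delta)y(t),\qquad
\rho(t)=K\eps e^{Kt}\log\frac{y(t)}{\eps^2},
\]
and
\begin{equation}\label{eq:psi}
\psi(t,x)=-\delta+\big(b(t)+\delta\big)\Theta(z),\qquad\text{where }
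z=\frac{\hd(x,t)-\rho(t)}{\eps}.
\end{equation}
From now on $\eps$ is small enough, depending on $k$, $K$, $T$ and $p$. We have
$\frac12\leq b\leq1-\delta$, and hence $-\delta\leq\psi\leq b$.
By~\eqref{eq:y},
\begin{gather}
1-b=\tfrac12(1-y)+\delta y,\label{eq:b}\\
K\eps|\log\eps|\leq\rho\leq2Ke^{KT}\eps|\log\eps|<c_0/8,\label{eq:rho}\\
\eps\dot\rho\geq K\eps\rho+\tfrac12K(1-y).\label{eq:rhodot}
\end{gather}

The regularity of $\psi$ and the bounds in (i) follow from the chain rule.

For (ii), suppose first that $d(x,0)\geq\eps/\gamma$. Then
$p(x)\geq\frac12+\eps\geq b(0)\geq\psi(0,x)$. If instead $d(x,0)<\eps/\gamma$,
then $z\leq1/\gamma-K|\log\eps|$ at time $0$. Thus
$\Theta(z)\leq e^{1/\gamma}\eps^K\leq\delta$, and so $\psi(0,x)\leq0\leq p(x)$.

For (iii), let $t\geq2(k+1)\eps^2|\log\eps|$ and
$d(x,t)\geq4Ke^{KT}\eps|\log\eps|$. The first inequality gives $1-y\leq\delta$,
so that $1-b\leq2\delta$. The second gives $\hd\geq2\rho$, so that
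$z\geq K|\log\eps|$ and $1-\Theta(z)\leq\delta$. Therefore
$1-\psi=(1-b)+(b+\delta)(1-\Theta(z))\leq3\delta$.

\subsection{The differential inequality}\label{sec:ineq}

It remains to prove (iv). We write $\Theta$ and $\Theta'$ for their values at
$z$. Note that $\psi=(1-\Theta)(-\delta)+\Theta b$. The second divided difference
of $f(v)=-2v^3+3v^2-v$ at $v_1,v_2,v_3$ is $3-2(v_1+v_2+v_3)$, so linear
interpolation of $f$ between $-\delta$ and $b$ gives the identity
\[
f(\psi)=(1-\Theta)f(-\delta)+\Theta f(b)-(b+\delta)\,\Theta(1-\Theta)\,G,
\]
where $G=(b+\delta)\big(3-2(b-\delta+\psi)\big)$.
Differentiating~\eqref{eq:psi} and using~\eqref{eq:Theta}, we find that
\begin{equation}\label{eq:residual}
\eps^2(\partial_t\psi-\Delta\psi)-f(\psi)=-S+(b+\delta)\,\Theta'\,Q,
\end{equation}
where
\begin{align*}
S&=(1-\Theta)f(-\delta)+\Theta\big(f(b)-\eps^2\dot b\big),\\
Q&=\eps\big(\partial_t\hd-\Delta\hd\big)-\eps\dot\rho+G-(1-2\Theta)|\nabla\hd|^2.
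\end{align*}

We begin with $S$. We have $f(-\delta)=\delta(1+\delta)(1+2\delta)\geq\delta$.
Since $b\geq\frac12$, \eqref{eq:y} and~\eqref{eq:b} give
\[
f(b)\geq(b-\tfrac12)(1-b)
=(\tfrac12-\delta)\,y\,\big(\tfrac12(1-y)+\delta y\big)
=\eps^2\dot b+(\tfrac12-\delta)\,\delta y^2.
\]
As $y\geq\eps$, it follows that
\begin{equation}\label{eq:S}
S\geq\tfrac14\eps^{k+2}.
\end{equation}

We turn to $Q$. The quantity $G$ is a polynomial in
$(b,\delta,\Theta)\in[0,1]^3$ that equals $1-2\Theta$ when $b=1$ and $\delta=0$.
Hence, for an absolute constant $C_1$,
\[
G-(1-2\Theta)\leq C_1(1-b+\delta)\leq\tfrac12C_1(1-y)+2C_1\delta.
\]
Now fix $K=\max\{k+3,\,C_1,\,2C_0+2\}$. Then
$C_1\delta\leq K\eps^2\leq\eps\rho$, and so~\eqref{eq:rhodot} yields
$G-\eps\dot\rho\leq1-2\Theta-2C_0\eps\rho$. In other words,
\begin{equation}\label{eq:Q}
Q\leq\eps\big(\partial_t\hd-\Delta\hd-2C_0\rho\big)
+(1-2\Theta)\big(1-|\nabla\hd|^2\big).
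\end{equation}
There are two cases.
\begin{itemize}
\item If $|\hd|\leq2\rho$, then $\hd=d$ near $(x,t)$ by~\eqref{eq:rho}.
So~\eqref{eq:geom} and~\eqref{eq:Q} give $Q\leq0$.
\item If $|\hd|>2\rho$, then $|z|\geq K|\log\eps|$, and hence
$\Theta'\leq e^{-|z|}\leq\eps^{k+3}$. Moreover,~\eqref{eq:Q} gives $Q\leq C_2$,
for a constant $C_2>0$ that depends only on $\hd$.
\end{itemize}
In both cases, by~\eqref{eq:S}, the right hand side of~\eqref{eq:residual} is at
most $-\frac14\eps^{k+2}+C_2\eps^{k+3}\leq-\eps^{k+3}$. Dividing by $\eps^2$
gives (iv), and Proposition~\ref{prop:sub} is proved.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:stoch}

A given point is covered by events at a rate of order $n$, and each of them
changes the allele frequency there by at most $u_n$. Noise therefore contributes
a variance of order $nu_n^2=u^2n^{4\beta-1}$. Dispersal only averages this error,
and selection amplifies it by at most $\exp(O(\eps_n^{-2}))=n^{o(1)}$. This is
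why the process should stay above a subsolution when $\beta<1/4$. To make the
argument precise, we first compute the drift.

\subsection{The drift at a point}

Fix $x\in\R^N$. By~\eqref{eq:scaling}, events whose ball contains $x$ occur at
rate $\nu n$. The ball of such an event is $x+n^{-\beta}B_r(c)$, where
$\omega=(c,r)$ has law
\[
\pi(d\omega)=\nu^{-1}\ind\{|c|\leq r\}\,dc\,\mu(dr).
\]
Write $\bar\phi_\omega(x)$ for the average of a function $\phi$ over this ball.
Given $\omega$ and the past, the types $\xi_1,\xi_2,\xi_3$ are independent with
mean $v=\overline{(w^n_{t-})}_\omega(x)$. The mean of $\xi$ is therefore
\[
h_n(v):=(1-\s_n)v+\s_n(3v^2-2v^3)=v+\s_nf(v).
\]
So the drift of $w^n_t(x)$ is $\LL_nw^n_t(x)$, where, for Borel
$\phi:\R^N\to[-1,1]$,
\begin{equation}\label{eq:L}
\LL_n\phi(x)=\lambda_n\Big(\int h_n\big(\bar\phi_\omega(x)\big)\,\pi(d\omega)
-\phi(x)\Big),\qquad\lambda_n=\nu nu_n=\eta n^{2\beta}.
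\end{equation}
Note that $\lambda_n\s_n=\eta\eps_n^{-2}$. By Fubini's theorem,
\begin{equation}\label{eq:q}
\int\bar\phi_\omega(x)\,\pi(d\omega)=\int\phi(x+n^{-\beta}\zeta)\,q(\zeta)\,d\zeta,
\qquad q(\zeta)=\frac1\nu\int\frac{V_r(0,\zeta)}{V_r}\,\mu(dr).
\end{equation}
Here $q$ is a rotationally invariant probability density supported in
$B_{2\mathcal R}(0)$, and $\eta\int|\zeta|^2q(\zeta)\,d\zeta=2N\sigma^2$
by~\eqref{eq:constants}.

\begin{lemma}\label{lem:taylor}
There is a constant $C$, independent of $n$, such that for every $C^3$ function
$\phi:\R^N\to[-1,1]$,
\[
\big|\LL_n\phi-\sigma^2\Delta\phi-\eta\eps_n^{-2}f(\phi)\big|
\leq Cn^{-\beta}\big(\|D^3\phi\|_\infty+\eps_n^{-2}\|\nabla\phi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:L} and~\eqref{eq:q},
\[
\LL_n\phi(x)=\eta n^{2\beta}\int\big(\phi(x+n^{-\beta}\zeta)-\phi(x)\big)
q(\zeta)\,d\zeta+\eta\eps_n^{-2}\int f\big(\bar\phi_\omega(x)\big)\,\pi(d\omega).
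\]
Taylor's formula and the symmetry of $q$ show that the first term is
$\sigma^2\Delta\phi(x)+O(n^{-\beta}\|D^3\phi\|_\infty)$. For the second, use that
$f$ is Lipschitz on $[-1,1]$ and that
$|\bar\phi_\omega(x)-\phi(x)|\leq2\mathcal Rn^{-\beta}\|\nabla\phi\|_\infty$.
\end{proof}

\subsection{Comparison in mean square}

We write $v^+=\max(v,0)$. Since $\s_n\to0$, we may assume that $\s_n\leq1/13$.
On $[-1,1]$ we have $-13\leq f'\leq\frac12$, so that $0\leq h_n'\leq1+\s_n$.
Hence
\begin{equation}\label{eq:h}
h_n(v_1)-h_n(v_2)\leq(1+\s_n)(v_1-v_2)^+,\qquad v_1,v_2\in[-1,1].
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $(t,x)\mapsto\phi_t(x)$ be a continuous function from $[0,T^*]\times\R^N$ to
$[-1,1]$ with a bounded continuous time derivative. Suppose that $\phi_0\leq p$
and $\partial_t\phi_t\leq\LL_n\phi_t$. Then, for all $t\leq T^*$ and $x\in\R^N$,
\[
\E\Big[\big((\phi_t(x)-w^n_t(x))^+\big)^2\Big]
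\leq\nu nu_n^2\,t\,\exp\big(2\eta t\eps_n^{-2}\big).
\]
\end{lemma}

\begin{proof}
Set
\[
Z_t=\phi_t-w^n_t,\qquad m(t,x)=\E\big[(Z_t^+(x))^2\big],\qquad
M(t)=\sup_xm(t,x),\qquad\theta=\nu nu_n^2.
\]
Between the events that cover $x$, the process $Z_t(x)$ has derivative
$\partial_t\phi_t(x)$. At those events, which occur at rate $\nu n$, it jumps by
$J=u_n(w^n_{t-}(x)-\xi)$, and $|J|\leq u_n$. In particular $m(0,x)=0$, and
$m(\cdot,x)$ is Lipschitz uniformly in $x$, so $M$ is continuous. Compensate the
jumps and use the inequality $((v+J)^+)^2\leq(v^+)^2+2v^+J+J^2$. This gives, for
almost every $t$,
\begin{equation}\label{eq:ito}
\partial_tm(t,x)\leq
2\,\E\Big[Z_t^+(x)\big(\partial_t\phi_t(x)-\LL_nw^n_t(x)\big)\Big]+\theta.
\end{equation}
By the hypothesis on $\phi$, together with \eqref{eq:L}, \eqref{eq:h}
and~\eqref{eq:q},
\begin{align*}
\partial_t\phi_t(x)-\LL_nw^n_t(x)&\leq\LL_n\phi_t(x)-\LL_nw^n_t(x)\\
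&\leq\lambda_n\Big((1+\s_n)\int Z_t^+(x+n^{-\beta}\zeta)\,q(\zeta)\,d\zeta
-Z_t(x)\Big).
\end{align*}
We substitute this into~\eqref{eq:ito}. Since $Z_t^+Z_t=(Z_t^+)^2$, and
$2\,\E[Z_t^+(x)Z_t^+(x')]\leq m(t,x)+M(t)$ for every $x'$, we obtain
\[
\partial_tm(t,x)\leq-\kappa_-m(t,x)+\kappa_+M(t)+\theta,\qquad
\text{where }\kappa_\pm=\lambda_n(1\pm\s_n).
\]
Multiplying by $e^{\kappa_-t}$, integrating, and taking the supremum over $x$
gives
\[
e^{\kappa_-t}M(t)\leq H(t):=\int_0^te^{\kappa_-\tau}
\big(\kappa_+M(\tau)+\theta\big)\,d\tau.
\]
Thus $H'(t)\leq\kappa_+H(t)+\theta e^{\kappa_+t}$ and $H(0)=0$, so
$H(t)\leq\theta te^{\kappa_+t}$. We conclude that
$M(t)\leq\theta te^{(\kappa_+-\kappa_-)t}$, and
$\kappa_+-\kappa_-=2\lambda_n\s_n=2\eta\eps_n^{-2}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\geq1$. The hypothesis on $\eps_n$ says that
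$\eps_n^{-2}=o(\log n)$. Consequently $\exp(\eta T^*\eps_n^{-2})=n^{o(1)}$, and
every negative power of $n$ is of smaller order than every power of $\eps_n$.

Put $\eps=\sigma\eta^{-1/2}\eps_n$, so that $\sigma^2\eps^{-2}=\eta\eps_n^{-2}$.
Let $\psi$ and $C$ be given by Proposition~\ref{prop:sub}, with $T=\sigma^2T^*$
and with $k+1$ in place of $k$, and set $\phi_t(x)=\psi(\sigma^2t,x)$. By (i),
(iv) and Lemma~\ref{lem:taylor}, uniformly on $[0,T^*]\times\R^N$,
\[
\partial_t\phi_t-\LL_n\phi_t\leq-\sigma^2\eps^{k+2}+O(n^{-\beta}\eps_n^{-3}),
\]
which is negative for large $n$. Also $\phi_0\leq p$ by (ii). So
Lemma~\ref{lem:comparison} and the Cauchy--Schwarz inequality give
\[
\E[w^n_t(x)]\geq\phi_t(x)
-u\sqrt{\nu T^*}\;n^{2\beta-1/2}\exp\big(\eta T^*\eps_n^{-2}\big).
\]
Since $\beta<1/4$, the error term is $o(\eps_n^k)$.

Take $a_*=2C/\eta$ and $d_*=2C\sigma\eta^{-1/2}$. For large $n$ we have
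$|\log\eps|\leq2|\log\eps_n|$. Hence, if $t\geq a_*\eps_n^2|\log\eps_n|$ and
$d(x,\sigma^2t)\geq d_*\eps_n|\log\eps_n|$, then (iii) gives
$\phi_t(x)\geq1-3\eps^{k+1}=1-o(\eps_n^k)$. This proves the first statement.

The dynamics of Definition~\ref{def:slfvs} are symmetric in the two types, so
$1-w^n$ is the SLFVS started from $1-p$. The same argument, applied with
$(1-p,-d)$ in place of $(p,d)$, proves the second statement after enlarging
$n_*$, $a_*$ and $d_*$ if necessary.
\end{proof}

\end{document}
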